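\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\Tr{{\rm Tr}}

\begin{document}

\title{The exact minimum number of triangular edges\\ and a matching method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F\"uredi and Maleki on the minimum number of triangular edges in a graph of given order and size.
The proof counts edges around one maximum matching and leaves no error term, and its equality case yields their conjectured description of the extremal graphs.
\end{abstract}

\section{Graphs with many non-triangular edges}

An edge of a graph $G$ is \emph{triangular} if it lies in a triangle.
Write $\Tr(G)$ for the number of such edges, and $\Tr(n,e)$ for the least value of $\Tr(G)$ over all graphs with $n$ vertices and $e$ edges.
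Erd\H os, Faudree, and Rousseau~\cite{EFR92} found the first non-zero value, $\Tr(n,\lfloor n^2/4\rfloor+1)=2\lfloor n/2\rfloor+1$.
F\"uredi and Maleki~\cite{FM17} studied the whole range $n^2/4<e\le\binom n2$ and proposed the following construction.

Take disjoint sets $A$, $B$, $C$ of sizes $a$, $b$, $c$.
The graph $G(a,b,c)$ consists of all pairs inside $A$ and all pairs between $B$ and $A\cup C$.
Its $bc$ edges between $B$ and $C$ are non-triangular.
Given $n$ and $e$, call a triple $(a,b,c)$ of non-negative integers \emph{admissible} if $G(a,b,c)$ has $n$ vertices and at least $e$ edges, that is,
\[
 a+b+c=n \qquad\text{and}\qquad \binom a2+ab+bc\ge e.
\]
Put
\[
 g(n,e):=\min\{e-bc : (a,b,c)\text{ is admissible}\}.
\]
The main theorem of~\cite{FM17} states that for $e>n^2/4$
\begin{equation}\label{eq:FM}
 g(n,e)-\tfrac32 n\le \Tr(n,e)\le g(n,e).
\end{equation}
Its proof symmetrizes two weighted graphs at once, reduces the outcome by a case analysis, and then rounds the weights to integers.
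Gruslys and Letzter~\cite{GL18}, in a much longer argument built on that method, removed the error term for all sufficiently large $n$.
We prove~\eqref{eq:FM} by a direct count, which removes the error term for every $n$.

\begin{theorem}\label{thm:main}
If $n^2/4<e\le\binom n2$, then $\Tr(n,e)=g(n,e)$.
\end{theorem}

F\"uredi and Maleki also predicted the shape of the extremal graphs~\cite[Conjecture~1]{FM17}.
Let ${\mathcal G}(a,b,c)$ be the family of spanning subgraphs of $G(a,b,c)$ that keep all edges between $B$ and $C$ and more than $\binom{a-1}2+ab$ of the other edges.
The next theorem is their conjecture. It is not part of the theorem in~\cite{GL18}, and we know of no earlier proof.

\begin{theorem}\label{thm:ext}
If $G$ has $n$ vertices, $e>n^2/4$ edges, and $\Tr(G)=\Tr(n,e)$, then $G\in{\mathcal G}(a,b,c)$ for some $a\ge2$ and $b,c\ge0$.
\end{theorem}

Section~\ref{sec:match} contains the entire proof of Theorem~\ref{thm:main}, and hence of~\eqref{eq:FM}.
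In Section~\ref{sec:ext} we obtain Theorem~\ref{thm:ext} from the case of equality.
Neither proof relies on any outside result.
Section~\ref{sec:further} has two closing remarks.

\section{The matching method}\label{sec:match}

We start from a known proof of Mantel's theorem.
Suppose that a largest matching of a triangle-free graph on $n$ vertices has $c$ edges.
No vertex is joined to both ends of a matching edge, and the uncovered vertices span no edge, so the graph has at most $c^2+c(n-2c)\le n^2/4$ edges.
This bound appears in Frankl~\cite[Proposition~1.2]{Frankl22}; see also the proof by a maximum matching in Aharoni et al.~\cite{ADGMS20}.
Another classical proof (see~\cite{AZ}) bounds each degree by the independence number.
Triangle-free graphs with both degree and matching number bounded were studied by Ahanjideh, Ekim, and Y\i ld\i z~\cite{AEY22}.

We combine these two proofs in an arbitrary graph.
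The matching is chosen among the non-triangular edges only, and the independent set among the vertices which the matching misses.
Their two sizes then control both the number of edges and the number of non-triangular edges.

\begin{lemma}\label{lem:main}
For every graph $G$ with $n$ vertices and $e$ edges there is an admissible triple $(a,b,c)$ such that $G$ has at most $bc$ non-triangular edges.
\end{lemma}

\begin{proof}[\bf Proof]
Color the non-triangular edges red.
Let $M$ be a largest matching of red edges, $W$ the set of vertices it covers, and $U:=V(G)\setminus W$.
Let $S$ be a largest subset of $U$ that is independent in $G$. Define
\[
 c:=|M|,\qquad s:=|S|,\qquad a:=|U|-s,\qquad b:=c+s.
\]
Then $a+b+c=|U|+2c=n$.

First we count all edges.
The ends of a red edge have no common neighbor, so every vertex of $G$ has at most $c$ neighbors in $W$.
Hence at most $c|W|/2=c^2$ edges lie inside $W$, and at most $c(a+s)$ join $U$ to $W$.
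Since $S$ is independent, at most $\binom a2+as$ edges lie inside $U$. Thus
\begin{equation}\label{eq:all}
 e\le c^2+c(a+s)+\binom a2+as=\binom a2+ab+bc,
\end{equation}
and the triple is admissible.

Next we count the red edges.
At most $c^2$ lie inside $W$, and none lies inside $U$ because $M$ is largest.
For each $uv\in M$, at most one of $u$ and $v$ sends red edges to $U$.
Indeed, let $ux$ and $vy$ be red with $x,y\in U$.
If $x=y$ then $uv$ lies in a triangle, and if $x\ne y$ then replacing $uv$ by $ux$ and $vy$ enlarges $M$.
Moreover, the red neighbors of a vertex are independent in $G$, so each vertex sends at most $s$ red edges to $U$.
Therefore
\begin{equation}\label{eq:red}
 e-\Tr(G)\le c^2+cs=bc,
\end{equation}
as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:main}, every graph $G$ with $n$ vertices and $e$ edges satisfies $\Tr(G)\ge e-bc\ge g(n,e)$.
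Conversely, take an admissible triple with $e-bc=g(n,e)$.
Since $bc\le n^2/4<e$, some spanning subgraph of $G(a,b,c)$ has exactly $e$ edges and contains all $bc$ edges between $B$ and $C$.
It has at most $e-bc$ triangular edges.
\end{proof}

\section{The structure of the extremal graphs}\label{sec:ext}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ext}]
Apply the proof of Lemma~\ref{lem:main} to $G$ and keep its notation.
By Theorem~\ref{thm:main} we have $g(n,e)=\Tr(G)\ge e-bc\ge g(n,e)$.
So equality holds in~\eqref{eq:red}, and no admissible triple $(a',b',c')$ has $b'c'>bc$.
Also $a\ge2$, since otherwise~\eqref{eq:all} gives $e\le b(n-b)\le n^2/4$.
In particular $U\neq\emptyset$ and $b\ge s\ge1$.

Let $d:=\binom a2+ab+bc-e$ be the slack in~\eqref{eq:all}.
The triple $(a-1,b,c+1)$ is not admissible, as $b(c+1)>bc$, and its graph has $a-1$ fewer edges than $G(a,b,c)$.
Hence $d<a-1$, that is,
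\begin{equation}\label{eq:d1}
 e-bc>\binom{a-1}2+ab.
\end{equation}
If $c=0$, we are done with $A:=U\setminus S$, $B:=S$, and $C:=\emptyset$.
Suppose that $c\ge1$.
Then $(a-1,b+1,c)$ is not admissible either, and its graph has $b-c=s$ fewer edges than $G(a,b,c)$. Hence
\begin{equation}\label{eq:d2}
 d<s.
\end{equation}

By equality in~\eqref{eq:red}, the graph $G[W]$ has $c^2$ edges, all red, so it is $c$-regular and triangle-free.
A neighborhood in it is an independent set of size $c$, whose vertices must be joined to all the other $c$ vertices.
Thus $G[W]=K_{c,c}$; call its classes $C$ and $D$.
Every edge of $G[W]$ belongs to a perfect matching of $G[W]$, which could serve as $M$, so at most one of its ends sends red edges to $U$.
It follows that one class, say $D$, sends no red edge to $U$.
By equality in~\eqref{eq:red} again, for each $u\in C$ the set $S_u$ of red neighbors of $u$ in $U$ has exactly $s$ elements.

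No neighbor of $u$ is adjacent to a vertex of $S_u$.
So there is no edge between $D$ and $S_u$.
Further, $u$ has no neighbor in $U\setminus S_u$, since adding it to $S_u$ would give an independent subset of $U$ of size $s+1$.
Thus $N(u)=D\cup S_u$, and this set is independent.

We claim that all the sets $S_u$ coincide.
Fix $u\in C$; we may take $S=S_u$ without changing $a$, $b$, $c$.
Suppose that $x\in S_w\setminus S$ for some $w\in C$.
Then $x$ has no neighbor in $D\cup\{u\}$, so it has at most $c-1$ neighbors in $W$, whereas~\eqref{eq:all} allowed it $c$.
The $s-1$ pairs $xy$ with $y\in S_w\setminus\{x\}$ are non-edges, and~\eqref{eq:all} counted them too, because $x\notin S$.
So $d\ge s$, contrary to~\eqref{eq:d2}.

Hence every vertex of $C$ has the same independent neighborhood $B:=D\cup S$, of size $b$.
With $A:=U\setminus S$, inequality~\eqref{eq:d1} shows that $G\in{\mathcal G}(a,b,c)$.
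\end{proof}

\section{Further remarks, longer odd cycles}\label{sec:further}

\noindent
{\it A remark on the continuous bound.}\quad
In~\cite{FM17} the lower bound in~\eqref{eq:FM} is deduced from $\Tr(n,e)\ge t(n,e)$, where $t(n,e)$ is the minimum of $e-bc$ over non-negative reals with $a+b+c=n$ and $a^2/2+ab+bc\ge e$.
Admissible triples satisfy these constraints, so Lemma~\ref{lem:main} gives this inequality as well.

\medskip
\noindent
{\it A remark on longer odd cycles.}\quad
Grzesik, Hu, and Volec~\cite{GHV19} used flag algebras to find asymptotically the least number of edges lying in a $C_{2k+1}$, for fixed $k\ge2$, in a graph with $n$ vertices and $\lfloor n^2/4\rfloor+1$ edges.
Our count does not apply to that problem as it stands, since the ends of an edge lying in no $C_{2k+1}$ may have common neighbors.
It would be interesting to find an equally elementary proof there.

\end{document}
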